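\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cliff}{\mathrm{Cliff}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Osserman Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of the Osserman Conjecture\\ in dimension $n\ne 8,16$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Riemannian manifold $M^n$ is \emph{pointwise Osserman} if at each point the
Jacobi operators of all unit vectors have the same spectrum, and \emph{globally
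Osserman} if this spectrum is also the same at all points. Nikolayevsky proved
that $M^n$ is then locally two-point homogeneous, provided $n\ne 8,16$ in the
global case and $n\ne 2,4,8,16$ in the pointwise case. We give a short proof.
The Clifford structure of the curvature tensor comes from two applications of
one Schur complement identity. Local symmetry then follows from a computation
with the second Bianchi identity that needs no division into cases.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $R$ be an \emph{algebraic curvature tensor} on the Euclidean space $\R^n$,
that is, a $(3,1)$ tensor satisfying the algebraic identities of Riemannian
curvature. Its \emph{Jacobi operator} $R_X\colon Y\mapsto R(X,Y)X$ is symmetric,
depends quadratically on $X$, and annihilates $X$. The form
\[
k(X,Y)=\ip{R_XY}{Y}
\]
satisfies $k(X,Y)=k(Y,X)$ and determines $R$. By the \emph{Jacobi eigenvalues} at
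a unit vector $X$ we mean the eigenvalues of $R_X$ on $X^\perp$, counted with
multiplicity.

\begin{definition}
The tensor $R$ is \emph{Osserman} if all unit vectors have the same Jacobi
eigenvalues.
\end{definition}

\begin{definition}
A Riemannian manifold is \emph{pointwise Osserman} if this holds in every tangent
space, and \emph{globally Osserman} if the Jacobi eigenvalues are constant on the
whole unit tangent bundle.
\end{definition}

Manifolds are smooth and connected. Completeness is not assumed, so, as usual in
this subject, the conclusions are local. We call a manifold \emph{locally
two-point homogeneous} if it is locally isometric to a Euclidean space or to a
rank-one symmetric space; the isometry is global if the manifold is complete and
simply connected. Such manifolds are globally Osserman, and the question raised
in \cite{O} is whether there are any others.

\begin{conjecture}
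Every globally Osserman manifold is locally two-point homogeneous.
\end{conjecture}

Chi \cite{C} settled dimension four and all dimensions not divisible by four.
Gilkey \cite{G} and Gilkey, Swann and Vanhecke \cite{GSV} brought Clifford
modules into the problem. Nikolayevsky proved the following theorem in
\cite{N3}, using his earlier paper \cite{N1} for the differential-geometric
part. Our purpose is to give a simpler proof of it, covering both parts.

\begin{theorem}\label{t1}
Let $M^n$ be either globally Osserman with $n\ne 8,16$, or pointwise Osserman with
$n\ne 2,4,8,16$. Then $M^n$ is locally two-point homogeneous.
\end{theorem}

The pointwise statement fails for surfaces, and also for $n=4$
\cite[Corollary~2.7]{GSV}. Dimension eight was settled later \cite{N2} and is not
treated here. In dimension sixteen our argument also gives the second theorem of
\cite{N3}.

\begin{theorem}\label{t2}
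Let $M^{16}$ be pointwise Osserman, and suppose that no Jacobi eigenvalue has
multiplicity $7$, $8$ or $9$ at any point. Then $M^{16}$ is locally two-point
homogeneous.
\end{theorem}

We keep the outline of \cite{N3}: factor the Jacobi operator linearly, show that
the factors form a Clifford system, and deduce $\nabla R=0$. The three steps
change as follows.

In \cite{N3} the factorization is built successively on lines, planes and
three-spaces, from Raki\'c's duality principle \cite{R}, perturbation of
eigenspaces, and general position of pairs and triples. Here a Schur complement
gives it by a closed formula on the whole kernel of any Jacobi operator, and the
duality we need can be read off from that formula. In the second step, the same
identity replaces the differentiation of eigenvectors and the study of an
algebraic incidence set. The third step, which \cite{N3} quotes from \cite{N1},
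is proved directly: the second Bianchi identity expresses $\nabla R$ through one
symmetric matrix of $1$-forms, and the Clifford relations force this matrix to
vanish.

Apart from textbook material, we use two results, on which \cite{N3} relies as
well. One is Adams' theorem on vector fields on spheres. The other, needed only
for $n=4$, is Chi's theorem \cite{C} that a four-dimensional globally Osserman
manifold is locally two-point homogeneous.

Section~\ref{s:thm} deduces the Theorems from an algebraic statement,
Proposition~\ref{p1}, and a geometric one, Proposition~\ref{p2}.
Section~\ref{s:p1} reduces Proposition~\ref{p1} to Propositions~\ref{p3}
and~\ref{p4}, whose proofs occupy Sections~\ref{s:p3} and~\ref{s:p4}.
Proposition~\ref{p2} is proved in Section~\ref{s:p2}.

\section{Clifford structures. Proof of the Theorems}\label{s:thm}

We write the curvature tensors of \cite{G,GSV} in terms of the form $k$.

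\begin{definition}
The tensor $R$ has a \emph{$\Cliff(\nu)$-structure}, $\nu\ge0$, if
\begin{equation}\label{e:cliff}
k(X,Y)=\lambda\bigl(\|X\|^2\|Y\|^2-\ip XY^2\bigr)
+\sum_{s=1}^{\nu}\mu_s\ip{J_sX}{Y}^2,
\end{equation}
where $\lambda,\mu_s\in\R$, $\mu_s\ne0$, and the $J_s$ are skew-symmetric
operators satisfying the \emph{Hurwitz relations}
$\ip{J_sX}{J_tX}=\delta_{st}\|X\|^2$ for all $X$.
\end{definition}

Such a tensor is Osserman. For a unit vector $X$, the vector $J_sX$ is an
eigenvector of $R_X$ with eigenvalue $\lambda+\mu_s$, and the remaining $n-1-\nu$
Jacobi eigenvalues equal $\lambda$. The next two statements carry out the
two-step programme proposed in \cite{GSV}. They are the forms of
\cite[Proposition~1]{N3} and \cite[Theorem~1.2]{N1} that we need, and both are
proved below.

\begin{proposition}\label{p1}
Let $R$ be an Osserman tensor on $\R^n$ with a Jacobi eigenvalue of multiplicity
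$n-1-\nu$. If $n>3\nu$ and $4n>(\nu+1)^2$, then $R$ has a $\Cliff(\nu)$-structure.
\end{proposition}

\begin{proposition}\label{p2}
Suppose that at every point of $M^n$ the curvature tensor has a
$\Cliff(\nu)$-structure with $n>3\nu$ and $n>2\nu+2$, where $\nu$ may depend on
the point. Then $\nabla R=0$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
A globally Osserman manifold of dimension $n\le2$ has constant curvature, and the
case $n=4$ is Chi's theorem. So let $n\ge3$, $n\ne4$. Fix a point, let $m$ be the
largest multiplicity of a Jacobi eigenvalue there, and put $\nu=n-1-m$.

We bound $\nu$ as in \cite{N3}, where the argument is attributed to \cite{T}. The
Jacobi eigenspaces split $TS^{n-1}$ into subbundles of rank at most $m$. Hence its
clutching map $S^{n-2}\to\SO(n-1)$ can be taken to be a product of maps into
diagonal blocks of size at most $m$. Each block is conjugate, in the connected
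group $\SO(n-1)$, to a subgroup of a fixed block $\SO(m)$. So the product is
homotopic to a map into $\SO(m)$, and $S^{n-1}$ carries $\nu$ pointwise
independent vector fields. Adams' theorem \cite{A} states that this forces
\[
\nu\le 8a+2^b-1,\qquad\text{where } n=2^r\cdot(\text{odd}),\quad r=4a+b,\quad
0\le b\le3 .
\]

The inequalities of both Propositions follow. In Theorem~\ref{t1}, for
$r=0,\dots,5$ we have, respectively,
\[
\nu\le 0,\,1,\,3,\,7,\,8,\,9\qquad\text{and}\qquad n\ge 3,\,6,\,12,\,24,\,48,\,32,
\]
while for $r\ge6$ we have $\nu\le2r+1$ and $n\ge2^r>(r+1)^2>6r+3$. In
Theorem~\ref{t2}, the bound $\nu\le8$ gives $m\ge7$, so the hypothesis gives
$m\ge10$ and $\nu\le5$.

Thus $\nabla R=0$, and $M^n$ is locally isometric to a symmetric space. Let
$\mathfrak a$ be a tangent space of a maximal flat. The operators $R_X$,
$X\in\mathfrak a$, are simultaneously diagonalizable, with eigenvalues
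$\pm\alpha(X)^2$ for certain linear forms $\alpha$ on $\mathfrak a$ (the roots and
zero; see \cite{H}). If $\dim\mathfrak a\ge2$ and some $\alpha\ne0$, then
$\rk R_X$ is smaller at a unit vector of $\Ker\alpha$ than at a generic unit
vector of $\mathfrak a$, contrary to the Osserman property. So either the space
has rank one, or all Jacobi eigenvalues vanish and it is flat.
\end{proof}

\section{Proof of Proposition \ref{p1}}\label{s:p1}

We split the proof at the same place as \cite{N3}. The first half needs only that
the Jacobi operators have constant rank. A star denotes the adjoint.

\begin{proposition}\label{p3}
Let $R$ be an algebraic curvature tensor on $\R^n$ with $\rk R_X=\nu$ for all
$X\ne0$, and let $n>3\nu$. Fix a unit vector $E$ and put $W=\Img R_E$,
$\Lambda=R_E|_W$. There is a linear map $X\mapsto L_X\in\Hom(W,\R^n)$ such that
\begin{equation}\label{e:fact}
R_X=L_X\Lambda L_X^*\ \text{ for all }X,\qquad
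L_E\text{ is the inclusion }W\subset\R^n .
\end{equation}
\end{proposition}

\begin{proposition}\label{p4}
Let $\Lambda$ be an invertible symmetric operator on a Euclidean space $W$ of
dimension $\nu$, and let $X\mapsto G_X$ be a homogeneous quadratic map from $\R^n$
to the symmetric operators on $W$. Suppose that, for every unit vector $X$, the
operator $G_X$ is positive definite and $\Lambda G_X$ has the same characteristic
polynomial as $\Lambda$. Suppose also that $G_E=I$ for some unit vector $E$. If
$4n>(\nu+1)^2$, then $G_X=\|X\|^2I$ for all $X$.
\end{proposition}

To deduce Proposition~\ref{p1}, subtract a tensor of constant curvature so that
the given eigenvalue becomes zero. Then $\rk R_X=\nu$ for $X\ne0$. Take $L$ from
Proposition~\ref{p3} and put $G_X=L_X^*L_X$, so that $G_E=I$. For a unit vector
$X$, comparing ranks in \eqref{e:fact} shows that $L_X$ is an isomorphism of $W$
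onto $\Img R_X$. In particular $G_X$ is positive definite. Since
$R_XL_X=L_X\Lambda G_X$, the operator $\Lambda G_X$ is similar to
$R_X|_{\Img R_X}$, hence to $\Lambda$ by the Osserman property.
Proposition~\ref{p4} gives $L_X^*L_X=\|X\|^2I$.

Now take an orthonormal basis $e_s$ of $W$ with $\Lambda e_s=\mu_se_s$, and set
$J_sX=L_Xe_s$. These operators satisfy the Hurwitz relations. They are
skew-symmetric because $J_sX\in\Img R_X\subset X^\perp$. Finally, \eqref{e:fact}
says that $k(X,Y)=\sum_s\mu_s\ip{J_sX}{Y}^2$. \qed

\section{Proof of Proposition \ref{p3}}\label{s:p3}

Our main tool is the following expansion of a Schur complement, a standard device
for spaces of matrices of bounded rank (compare \cite{F}). The inverse of a
symmetric operator will always mean the inverse of its restriction to its image.

\begin{lemma}\label{l:schur}
Let $A(t)=A_0+tA_1+t^2A_2$ be symmetric operators on a Euclidean space, of constant
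rank for $t$ near $0$. Then for every $y\in\Ker A_0$,
\[
A_1y\in\Img A_0,\qquad \ip{A_2y}{y}=\ip{A_0^{-1}A_1y}{A_1y}.
\]
\end{lemma}

\begin{proof}
Write $A(t)=\left(\begin{smallmatrix}a&b\\ b^*&d\end{smallmatrix}\right)$ with
respect to $\Img A_0\oplus\Ker A_0$, and let subscripts denote coefficients of
powers of $t$. For small $t$ the block $a$ is invertible and has the same rank as
$A(t)$, so $d=b^*a^{-1}b$. As $b_0=0$, this gives $d_1=0$ and
$d_2=b_1^*a_0^{-1}b_1$, which are the two claims.
\end{proof}

Put $K_X=\Ker R_X$ and $R_{X,Y}=R_{X+Y}-R_X-R_Y$. The operator $R_{X,Y}$ is
bilinear in $X$ and $Y$.

\begin{lemma}\label{l:kernel}
Let $Z\ne0$. For $X\in K_Z$, the operator $B_X\colon Y\mapsto R_{Z,Y}X$ maps $\R^n$
to $\Img R_Z$, depends linearly on $X$, and satisfies
\begin{equation}\label{e:kernel}
R_X=B_X^*\,R_Z^{-1}B_X .
\end{equation}
Moreover, $X\in K_Z$ if and only if $Z\in K_X$.
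\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:schur} to $R_{Z+tY}=R_Z+tR_{Z,Y}+t^2R_Y$ and the vector
$X\in K_Z$. We get $B_XY\in\Img R_Z$ and
\[
\ip{R_Z^{-1}B_XY}{B_XY}=\ip{R_YX}{X}=\ip{R_XY}{Y}
\]
for all $Y$, which is \eqref{e:kernel}. Since $B_XZ=2R_ZX=0$, it follows that
$Z\in K_X$. The converse follows by exchanging $X$ and $Z$.
\end{proof}

The last assertion is the duality principle of \cite{R} for the eigenvalue zero.

By a \emph{factorization} on a subspace $P\ni E$ we mean a linear map
$L\colon P\to\Hom(W,\R^n)$ satisfying \eqref{e:fact} on $P$. We show that
factorizations exist on small subspaces and agree on an open set, and then we
glue them.

\smallskip
\emph{Existence.} Let $P=\Span(E,X_1,X_2)$, with $X_1,X_2$ arbitrary. As $n>3\nu$,
there is a nonzero $Z\in K_E\cap K_{X_1}\cap K_{X_2}$. By duality $P\subset K_Z$,
so \eqref{e:kernel} holds on $P$. At $X=E$ it shows that $B_E^*$ defines an
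isomorphism $C\colon\Img R_Z\to W$, and that $\Lambda=CR_Z^{-1}C^*$. Therefore
$L_X=B_X^*C^{-1}$ is a factorization on $P$.

\smallskip
\emph{Uniqueness.} Let $L$ be a factorization on a subspace containing $E$ and
$X\ne0$. Then $L_X$ is injective, so $L_X^*$ vanishes on $K_X$. From
$R_{E,X}=L_X\Lambda L_E^*+L_E\Lambda L_X^*$ we obtain
\[
L_X(R_EY)=R_{E,X}Y\qquad\text{for }Y\in K_X .
\]
This determines $L_X$ in terms of $R$ whenever $R_E(K_X)=W$, that is, for $X$ in
the open set $\Omega=\{X\ne0:K_E+K_X=\R^n\}$.

The set $\Omega$ is nonempty, by a dimension count taken from \cite{N3}. The pairs
$(Z,X)$ with $Z\in K_E\setminus\{0\}$ and $X\in K_Z$ form a smooth manifold of
dimension $2(n-\nu)$. By duality, the fibre of the projection $(Z,X)\mapsto X$
over $X$ is the nonempty set $(K_E\cap K_X)\setminus\{0\}$. By Sard's theorem
there is a regular value $X\ne0$. For it $\dim(K_E\cap K_X)=n-2\nu$, so
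$X\in\Omega$.

\smallskip
\emph{Gluing.} Choose an open ball $D\subset\Omega$. For $X\in D$ let $L_X$ be the
common value at $X$ of all factorizations defined there. For $X_1,X_2\in D$, a
factorization on $\Span(E,X_1,X_2)$ shows that $L$ is affine on the segment
$[X_1,X_2]$. Hence $L$ is the restriction of an affine map on $\R^n$, which we
also call $L$. For $X\in D$, this map agrees with a factorization on $\Span(E,X)$
near $X$, hence on all of $\Span(E,X)$. So $L_0=0$, and $L_E$ is the inclusion. The
polynomial identity $R_X=L_X\Lambda L_X^*$ holds on $D$, and therefore on $\R^n$.
\qed

\section{Proof of Proposition \ref{p4}}\label{s:p4}

We use induction on $\nu$, the case $\nu=0$ being trivial. The idea of splitting
off an extreme eigenvalue of $\Lambda^{-1}$ by semidefiniteness and a dimension
count comes from \cite{N3}. Let $\sigma$ be the least eigenvalue of
$\Lambda^{-1}$, let $S$ be its eigenspace, and put $m=\dim S$ and
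\[
H_X=\|X\|^2\Lambda^{-1}-\sigma G_X .
\]
For $X\ne0$, the symmetric operator $G_X^{-1/2}H_XG_X^{-1/2}$ is similar to
$G_X^{-1}H_X=\|X\|^2(\Lambda G_X)^{-1}-\sigma I$, so it has the same eigenvalues as
$\Lambda^{-1}-\sigma I$. Thus $H_X$ is positive semidefinite of rank $\nu-m$.

Let $u\in\Ker H_Z$ for some $Z\ne0$, and apply Lemma~\ref{l:schur} to $H_{Z+tX}$.
It shows that the linear map $X\mapsto(H_{Z+X}-H_Z-H_X)u$ takes values in
$\Img H_Z$, and that $\ip{H_Xu}{u}=0$ for $X$ in its kernel. By semidefiniteness,
$H_Xu=0$ for all $X$ in a subspace of codimension at most $\nu-m$.

If $\Ker H_Z$ varied with $Z\ne0$, we could find $m+1$ linearly independent
vectors $u$ of this kind. Since
\[
(m+1)(\nu-m)\le\tfrac14(\nu+1)^2<n,
\]
one operator $H_X$ with $X\ne0$ would annihilate all of them, although its kernel
has dimension $m$. Hence $\Ker H_X=\Ker H_E=S$ for all $X\ne0$. As $\sigma\ne0$,
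this says that $G_X=\|X\|^2I$ on $S$. The symmetric operators $\Lambda$ and $G_X$
then preserve $S^\perp$, and the induction hypothesis applies to their
restrictions. \qed

\section{Proof of Proposition \ref{p2}}\label{s:p2}

We denote the inner product of $\R^\nu$ by a dot, and put $J_u=\sum_su_sJ_s$ for
$u\in\R^\nu$ and $\cJ X=\{J_uX:u\in\R^\nu\}$. The Hurwitz relations become
\[
\ip{J_uX}{J_vX}=(u\cdot v)\|X\|^2,\qquad J_uJ_v+J_vJ_u=-2(u\cdot v)I .
\]
Part 2 of the next lemma is known from \cite[Lemma~3]{N4}, where it is deduced
from Pfister's theorem on the level of a field. We derive it from the elementary
count in part 1, a version of which is used there for another purpose.

\begin{lemma}\label{l:div}
Let $n>3\nu$.

\textup{1.} For $X\ne0$, the vectors $Y$ with $\cJ X\cap\cJ Y=0$ are dense in every
subspace of $\R^n$ of dimension at least $2\nu$.

\textup{2.} If $F\colon\R^n\to\R^n$ is a homogeneous polynomial map of degree
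$d\ge1$ with $F(X)\in\cJ X$ for all $X$, then $F(X)=\sum_sf_s(X)J_sX$ with
homogeneous polynomials $f_s$ of degree $d-1$.
\end{lemma}

\begin{proof}
We may assume $\nu\ge1$.

1. If $\cJ X\cap\cJ Y\ne0$, then $J_uY=J_vX$ for some $u,v$ with $\|u\|=1$, so
$Y=-J_uJ_vX$. All such $Y$ lie in a smooth image of the $(2\nu-1)$-dimensional
manifold $S^{\nu-1}\times\R^\nu$.

2. With $q=\|X\|^2$ and $p_s=\ip{F(X)}{J_sX}$ we have $qF=\sum_sp_sJ_sX$. By part 1
there are orthonormal $X_1,X_2$ such that the $2\nu$ vectors $J_sX_1,J_sX_2$ are
linearly independent. At the complex point $X=X_1+iX_2$ the polynomial $q$
vanishes, while the vectors $J_sX$ are independent over $\mathbb C$. So some
$\nu\times\nu$ minor $\Delta$ of the matrix $(J_1X,\dots,J_\nu X)$ is not divisible
by $q$. By Cramer's rule $q$ divides each $\Delta p_s$. Being irreducible, it
divides each $p_s$.
\end{proof}

It suffices to prove $\nabla R=0$ on the open dense set where the number of
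distinct Jacobi eigenvalues is locally constant. Near a point of this set the
eigenvalues are smooth and have constant multiplicities. The eigenvalue $\lambda$
is singled out by its multiplicity $n-1-\nu>\nu$, so $\nu$ is constant, and
$\lambda$ and the suitably ordered $\mu_s$ are smooth.

The $J_s$ can be chosen smooth as well. Let $\mu$ be one of the $\mu_s$. By
Lemma~\ref{l:div} with $d=1$, the span of $\{J_s:\mu_s=\mu\}$ is the space of all
skew-symmetric $J$ such that $R_XJX=(\lambda+\mu)\|X\|^2JX$ for every $X$. This
linear system has smooth coefficients and constant rank, so its solutions form a
smooth bundle. Replace these $J_s$ by a smooth local frame of the bundle,
orthonormal for $-\frac1n\operatorname{tr}(JJ')$. At each point this is an
orthogonal change of basis, which preserves \eqref{e:cliff} and the Hurwitz
relations.

Let $\Lambda=\operatorname{diag}(\mu_1,\dots,\mu_\nu)$, and let $\omega$ be the
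$\R^\nu$-valued $2$-form defined by $u\cdot\omega(X,Y)=\ip{J_uX}{Y}$. Then
$\omega(X,J_uX)=\|X\|^2u$, and $\omega(X,Y)=0$ exactly when $Y\perp\cJ X$. For a
tangent vector $U$ put
\[
k_U(X,Y)=\ip{(\nabla_UR)(X,Y)X}{Y},\qquad
\beta_U=d\Lambda(U)\,\omega+2\Lambda\nabla_U\omega .
\]
Differentiating \eqref{e:cliff} gives
\begin{equation}\label{e:dk}
k_U(X,Y)=d\lambda(U)\bigl(\|X\|^2\|Y\|^2-\ip XY^2\bigr)
+\omega(X,Y)\cdot\beta_U(X,Y).
\end{equation}
Apply the second Bianchi identity
$(\nabla_UR)(X,Y)=(\nabla_XR)(U,Y)+(\nabla_YR)(X,U)$ to $X$ and take the inner
product with $Y$. The result can be written as
\begin{equation}\label{e:bianchi}
2k_U(X,Y)=\frac{d}{dt}\Big|_{t=0}\bigl(k_X(X+tU,Y)+k_Y(X,Y+tU)\bigr).
\end{equation}

From now on we work in one tangent space. For a $1$-form $c$ with values in the
$\nu\times\nu$ matrices, let $c\wedge\omega$ be the $\R^\nu$-valued $3$-form
\[
(c\wedge\omega)(U,X,Y)=c(U)\omega(X,Y)+c(X)\omega(Y,U)+c(Y)\omega(U,X).
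\]

\begin{lemma}\label{l:bianchi}
We have $d\lambda=0$, and there is a matrix-valued $1$-form $b$ such that, with
$c=b+b^*$,
\begin{equation}\label{e:beta}
\beta_U(X,Y)=b(U)\omega(X,Y)-\tfrac14(c\wedge\omega)(U,X,Y).
\end{equation}
\end{lemma}

\begin{proof}
Take $U=\operatorname{grad}\lambda$. Since $n>2\nu+2$, we can choose a unit vector
$X$ orthogonal to $U$ and $\cJ U$, and then a unit vector $Y$ orthogonal to $U$,
$\cJ U$, $X$ and $\cJ X$. The form $\omega$ vanishes on $\Span(U,X,Y)$, so
\eqref{e:dk} turns \eqref{e:bianchi} into $2\|U\|^2=0$. Hence $d\lambda=0$.

For arbitrary $U,X,Y$, equation \eqref{e:bianchi} now reads
\begin{multline}\label{e:B}
\omega(X,Y)\cdot\bigl(2\beta_U(X,Y)+\beta_X(Y,U)+\beta_Y(U,X)\bigr)\\
+\omega(Y,U)\cdot\beta_X(X,Y)+\omega(U,X)\cdot\beta_Y(X,Y)=0 .
\end{multline}
Let $X\ne0$ and $Y\perp\cJ X$. As $U$ is arbitrary, \eqref{e:B} gives
$J_{\beta_X(X,Y)}Y=J_{\beta_Y(X,Y)}X$. Since $\dim(\cJ X)^\perp>2\nu$, part 1 of
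Lemma~\ref{l:div} shows that $\beta_X(X,Y)=0$ for a dense set of such $Y$, hence
for all of them. Thus each component of $\beta_X(X,\cdot)$ is dual to a vector of
$\cJ X$ depending quadratically on $X$. By part 2 there is a matrix-valued
$1$-form $b$ with $\beta_X(X,Y)=b(X)\omega(X,Y)$ for all $X,Y$. The trilinear map
\[
\varphi(U,X,Y)=\beta_U(X,Y)-b(U)\omega(X,Y)
\]
is skew-symmetric in $X,Y$ and vanishes for $U=X$, so it is a $3$-form.
Substituting in \eqref{e:B} we get
\[
\omega(X,Y)\cdot\psi(U,X,Y)=0,\qquad\text{where }\psi=4\varphi+c\wedge\omega .
\]

It remains to show that the $3$-form $\psi$ is zero. Fix $U\ne0$ and polarize in
$Y$:
\[
\omega(X,Y')\cdot\psi(U,X,Y)+\omega(X,Y)\cdot\psi(U,X,Y')=0 .
\]
Taking $Y'=J_sX$ shows that the component $\psi_s(U,X,Y)$ vanishes whenever
$Y\perp\cJ X$. By Lemma~\ref{l:div} with $d=1$, there is $u\in\R^\nu$ such that
$\psi_s(U,X,Y)=\ip{J_uX}{Y}$ for all $X,Y$. Putting $X=U$ gives $J_uU=0$, so $u=0$.
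\end{proof}

Next we differentiate the Hurwitz relations. This leads to equation
\eqref{e:last} below, a form of which is solved in \cite[Lemma~3]{N4} by treating
$\nu=2$, $\nu=3$ and $\nu>3$ separately. The symmetry of $c$ lets us avoid these
cases.

\begin{lemma}\label{l:c}
The form $c$ in Lemma~\ref{l:bianchi} is zero.
\end{lemma}

\begin{proof}
Fix $u\in\R^\nu$. Differentiating $\|J_uX\|^2=\|u\|^2\|X\|^2$ gives
$u\cdot(\nabla_U\omega)(X,J_uX)=0$. By the definition of $\beta_U$ and
\eqref{e:beta}, this means that
\[
\Lambda^{-1}u\cdot(c\wedge\omega)(U,X,J_uX)
=4\|X\|^2\,\Lambda^{-1}u\cdot\bigl(b(U)-d\Lambda(U)\bigr)u .
\]
The left side vanishes for $X=U$. So the coefficient of $\|X\|^2$ on the right is
zero, and the left side vanishes for all $X$. In terms of the matrix-valued
$1$-form $w=c\Lambda^{-1}$, and because $c$ is symmetric, this says
\[
\|X\|^2\,(w(U)u\cdot u)+\ip{J_{w(X)u}J_uX}{U}-\ip{J_{w(J_uX)u}X}{U}=0 .
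\]
Given $U$ and $u$, choose $X\ne0$ with $w(X)u=0$ and $X\perp\cJ U$, which is
possible as $n>2\nu$. We find $w(U)u\cdot u=0$. Thus $w$ is skew-symmetric, and
\begin{equation}\label{e:last}
J_{w(X)u}J_uX=J_{w(J_uX)u}X\qquad\text{for all }X\text{ and }u .
\end{equation}
Since $w\Lambda=c$ is symmetric, we also have $w\Lambda=-\Lambda w$. So every value
of $w$ maps $W_\mu=\Ker(\Lambda-\mu I)$ into $W_{-\mu}$, for every real $\mu$.

Suppose that $w(X)\ne0$ for some $X$. Then $w(X)^2$ is a nonzero symmetric matrix
commuting with $\Lambda$. Hence there are $\mu\ne0$, $\kappa\ne0$ and a nonzero
$u\in W_\mu$ with $w(X)^2u=-\kappa u$. The vector $v=w(X)u\in W_{-\mu}$ is nonzero
and orthogonal to $u$, so $J_uJ_v=-J_vJ_u$. Applying \eqref{e:last} to $u$ and to
$v$ we obtain
\begin{align*}
J_vJ_uX&=J_yX, & y&=w(J_uX)u\in W_{-\mu},\\
\kappa J_vJ_uX&=J_zX, & z&=w(J_vX)v\in W_{\mu}.
\end{align*}
Therefore $\kappa y=z\in W_\mu\cap W_{-\mu}=0$, and $J_vJ_uX=0$. This is impossible,
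as $J_u$ and $J_v$ are invertible. So $w=0$ and $c=0$.
\end{proof}

By \eqref{e:dk} and Lemmas~\ref{l:bianchi} and~\ref{l:c}, we have
$k_U(X,Y)=\omega(X,Y)\cdot b(U)\omega(X,Y)$ with $b(U)$ skew-symmetric. Hence
$k_U=0$. Since $k_U$ determines the algebraic curvature tensor $\nabla_UR$, we
conclude that $\nabla R=0$. \qed

\end{document}
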